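\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Mlog}{\mathcal{M}^{\log}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thmone}{Theorem \ref{thm:1}}
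\newtheorem*{thmtwo}{Theorem \ref{thm:2}}

\title[Localization for Logarithmic Stable Maps in $K$-theory]{Localization for Logarithmic Stable Maps in $K$-theory, without Rubber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a virtual localization formula in equivariant $K$-theory for logarithmic stable maps to a simple normal crossings pair, in every genus and for an arbitrary $\CC^*$-action. Only fixed loci of ordinary stable maps to the strata occur, and their coefficients are explicit. The formula comes from a filtration of the virtual structure sheaf in the derived category.
\end{abstract}

\maketitle

\section{Introduction and Background}

Let $X$ be a smooth projective complex variety and $D=D_1+\dots+D_r$ a simple normal crossings divisor. Fix discrete data $\Gamma=(g,n,\beta,(c_{ij}))$, where $c_{ij}\ge 0$ and $\sum_j c_{ij}=D_i\cdot\beta$. We are interested in maps of class $\beta$ from a genus $g$ curve with markings $p_1,\dots,p_n$ to $X$, having contact order $c_{ij}$ with $D_i$ at $p_j$.

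When $D$ is smooth, J.~Li \cite{Li} and Kim \cite{Kim} compactified the space of such maps by letting the target expand. Suppose in addition that $\CC^*$ acts on $X$ and fixes $D$ pointwise. Graber and Vakil \cite{GV} proved a localization formula for Li's space, and Molcho and Routis \cite{MR} proved one for Kim's. The latter writes the virtual class as the contribution of maps with unexpanded target, plus
\begin{equation}\label{eq:MR}
\sum_{\Gamma_1,\Gamma_2}\frac{\prod\alpha_i}{d}\,
\frac{[\cM^{\mathrm{sim}}_{\Gamma_1}\times_{D^k}\cM^{\sim}_{\Gamma_2}]^{\vir}}{|\Aut(\Gamma_1,\Gamma_2)|\,\big(\frac{w-\psi}{d}\big)\,e(N_{\Gamma_1})}.
\end{equation}
The spaces $\cM^\sim$ parametrize rubber maps, that is, maps to the expanded part of the target up to scaling. They are again logarithmic moduli spaces, and must be handled by other means.

For general $D$, the space $\Mlog$ of logarithmic stable maps was constructed by Gross--Siebert \cite{GS}, Chen \cite{Ch} and Abramovich--Chen \cite{AC}. Its obstruction theory is relative to a singular stack, so the theorem of Graber--Pandharipande \cite{GP} does not apply directly. Graber has announced a localization theorem in this setting \cite{Gr}. Its residues are computed in examples in \cite{GHZ}. In genus zero one can instead pass to root stacks and localize there \cite{BNR}. There is also a line of work expressing relative invariants through absolute ones, due to Gathmann \cite{Ga} in genus zero, Maulik--Pandharipande \cite{MP} for smooth $D$, and Maulik--Ranganathan \cite{MaR} for normal crossings.

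All these results concern cycles or cohomology classes. The space $\Mlog$ also carries a virtual structure sheaf \cite{Lee,CHL}. This is a finer invariant: on a Deligne--Mumford stack, Euler characteristics receive contributions from the whole inertia stack. In this paper we give a localization formula for the virtual structure sheaf. We make no assumption on the genus, on the number of components of $D$, or on the way the torus acts along $D$, and no rubber appears in the answer.

Let $\cM$ be the space of ordinary stable maps which send $p_j$ into $D_i$ whenever $c_{ij}\neq0$, and let $\rho:\Mlog\to\cM$ be the forgetful map. In section 5 we define decorated graphs $G$, called level graphs. Each has a space $\cM_G$, a finite quotient of a fiber product of spaces of \emph{ordinary} stable maps to the strata of $(X,D)$, with a gluing map $\xi_G:\cM_G\to\cM$. Each also has a class
\[
\Theta_G=\mathsf V_G\cdot\lambda_{-1}(\mathsf J_G^\vee)\cdot\mathsf C_G .
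\]
Here $\mathsf V_G$ is a product of symmetric powers and determinants of cohomology complexes of line bundles on subcurves, $\mathsf J_G$ is a bundle of jets, and $\mathsf C_G$ is a toric coefficient. These are defined on a stack of curves with line bundles, and do not depend on $X$. Let $T$ be a torus acting on $X$ and preserving $D$.

\begin{thmone}
In the integral Grothendieck group $K_0^T(\cM)$ of equivariant coherent sheaves,
\[
\rho_*\OO^{\vir}_{\Mlog}=\sum_G\xi_{G*}\big(\Theta_G\cdot\OO^{\vir}_{\cM_G}\big).
\]
The sum is finite, and it comes from a finite filtration of the left side in the equivariant derived category.
\end{thmone}

\begin{thmtwo}[Log Virtual Localization in $K$-theory]
For $T=\CC^*$, in localized equivariant $K$-theory,
\[
\rho_*\OO^{\vir}_{\Mlog}=\sum_G\ \sum_{F\subset\cM_G^T}\iota_{F*}\frac{\Theta_G|_F\cdot\OO^{\vir}_F}{\lambda_{-1}\big((N^{\vir}_F)^\vee\big)} .
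\]
\end{thmtwo}

To our knowledge both statements are new even for smooth $D$. Riemann--Roch gives a formula in Chow groups, which evaluates the rubber terms \eqref{eq:MR} (Corollary \ref{cor:chow}). Theorem \ref{thm:3} allows logarithmic insertions and negative contact orders. Unlike \eqref{eq:MR}, our identities hold after pushing forward along the finite map $\rho$. This loses no Gromov--Witten invariants, since evaluation maps and cotangent lines are pulled back from $\cM$.

The proof starts by twisting the line bundles $f^*\OO(D_i)(-\sum c_{ij}p_j)$ until they are semistable. A modification of $\Mlog$ is then described by linear algebra. We undo the twist one divisor at a time, and each step contributes terms in which part of the curve falls into $D_i$. The idea of the first step comes from the double ramification cycle. That cycle is described as a Brill--Noether class by Dudin \cite{Du}, Holmes--Kass--Pagani \cite{HKP} and Molcho \cite{Mo}, and is studied in $K$-theory in \cite{A+}. The subdivisions involved are those of Abreu--Pacini \cite{AP} and of \cite{HMPPS}. The second step uses the weight argument from variation of GIT quotients \cite{Te,HL}, and is similar in spirit to the wall-crossing for Brill--Noether classes in \cite{APa}.

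\section{Logarithmic Stable Maps}

Log structures are fine and saturated. Mapping stacks, fiber products of stacks, pushforwards, tensor products and symmetric powers are derived. Intersections of boundary divisors are classical. For a perfect complex $E$ of amplitude $[0,1]$ we write $\VV(E)=\operatorname{Spec}\Sym E^\vee$, and we identify sheaves on $\VV(E)$ with modules over $\Sym E^\vee$. An object is \emph{filtered by} a finite list of objects if it is an iterated extension of them in the derived category. Put $\cA=[\mathbb A^1/\mathbb G_m]$.

A section $\alpha$ of the characteristic group $\overline M^{\mathrm{gp}}$ of a log stack determines a line bundle $\OO(\alpha)$. If $\alpha\ge0$, meaning $\alpha\in\overline M$, this bundle has a canonical section. On a log curve, $\alpha$ is a piecewise linear function with integer slopes on the dual graph, whose edges have lengths $\ell_e$ in the monoid of the base. Our functions will always have slope zero along the legs. If $Y$ is a subcurve, and $\alpha$ has outgoing slope $m_e$ at the nodes $q_e$ joining $Y$ to the rest of the curve, then
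\begin{equation}\label{eq:restr}
\OO(\alpha)|_Y=\OO_Y(\alpha|_Y)\otimes\OO_Y\Big(\sum m_eq_e\Big).
\end{equation}
In the first factor the $q_e$ are treated as unmarked smooth points of $Y$.

Let $\fM$ be the stack of $n$-marked genus $g$ log curves with $r$ such functions $\alpha_i\ge0$. The bundles $L_i=\OO(\alpha_i)(\sum_jc_{ij}p_j)$ and their sections identify $\fM$ with the stack of log maps to $\cA^r$ with contact orders $c_{ij}$. It is algebraic and log \'etale over the stack of prestable curves \cite{AW}. In particular it has toric singularities and dimension $3g-3+n$.

Let $\mathfrak P$ be the stack of prestable curves with line bundles $L_1,\dots,L_r$ of degrees $\sum_jc_{ij}$. It is smooth of dimension $3g-3+n+r(g-1)$, and the singular curves form a normal crossings divisor. On its universal curve $\pi:C\to\mathfrak P$ set
\[
P_i=L_i\Big(-\sum_jc_{ij}p_j\Big),\qquad \overline L_i=L_i\Big(-\sum_{j:\,c_{ij}\ne0}p_j\Big),
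\]
and let $\fV=\VV(\bigoplus_iR\pi_*\overline L_i)$. The pair $(X,D)$ defines a smooth map $X\to\cA^r$, and hence a quasi-smooth map $\epsilon:\cM\to\fV$ with relative tangent complex $R\pi_*f^*T_X^{\log}$.

\begin{definition}
The derived stack of logarithmic stable maps is $\Mlog=\cM\times_{\fV}\fM$. We write $\OO^{\vir}$ for the structure sheaf of a derived stack, and also for the alternating sum of its cohomology sheaves.
\end{definition}

The truncation of $\Mlog$ is the space of \cite{GS,Ch,AC}, with its usual obstruction theory over $\fM$ \cite{AW}. The class $\OO^{\vir}$ is the virtual structure sheaf attached to this obstruction theory; see \cite{CK,STV,CHL}.

It is convenient to change the base once. Choose a $T$-linearized ample bundle $A$ on $X$ such that $\omega_C(\sum p_j)\otimes f^*A$ is ample for every stable map. Then $[\cM/T]$ maps to the stack of points of $\mathfrak P$ equipped with an ample line bundle on the curve. Let $B$ be a quasi-compact open substack containing the image. It is smooth over $\mathfrak P$, its universal curve is projective, and it involves finitely many dual graphs and multidegrees. From now on $\fM$ and $\fV$ denote their pullbacks to $B$. This does not change $\Mlog$, and now
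\begin{equation}\label{eq:dim}
\dim\fM=\dim B+r(1-g).
\end{equation}
The sections cutting out the $D_i$ are invariant, so $\epsilon$ descends to a map $[\cM/T]\to\fV$ of finite Tor dimension. Anything pulled back from $\fV$ is therefore equivariant.

\section{Equivariant Embedding}

In this section we embed a modification of $\fM$ in a modification of $\fV$. Fix $i$ and drop it from the notation. The bundle $P$ has degree zero. For a set $Y$ of vertices of a dual graph, write $\deg Y$ for the degree of $P$ on the corresponding subcurve.

Give the edges positive real lengths $\ell_e$. A real function $\psi$ on the vertices is extended over the edges by the following rule. Suppose $\psi$ increases by $\lambda\ge0$ along an edge of length $\ell$, and $(m-1)\ell<\lambda\le m\ell$. Then it has slope $m$ for a distance $\lambda-(m-1)\ell$, and slope $m-1$ for the remaining distance $m\ell-\lambda$. The edge is \emph{broken} if $\lambda<m\ell$. In all cases the outgoing slope at $v$, along an edge to $w$, is $\lceil(\psi(w)-\psi(v))/\ell\rceil$. On a log curve a break corresponds to a rational component inserted at the node, on which $\OO(-\psi)$ has degree one.

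\begin{definition}
The function $\psi$ is \emph{semistable} if, for every set of vertices $Y$,
\[
\theta_\psi(Y):=\deg Y+\sum_{\substack{e=vw\\ v\in Y,\ w\notin Y}}\left(\left\lceil\frac{\psi(v)-\psi(w)}{\ell_e}\right\rceil-\frac12\right)\le0 .
\]
\end{definition}

The functions $\phi^o$ below correspond to the quasistable divisors of \cite{AP}. We give a proof because we need a version without a base point.

\begin{lem}\label{lem:height}
For every vertex $o$ there is a greatest semistable function $\phi^o$ with $\phi^o(o)=0$. Let $\phi$ be the vertexwise maximum of the $\phi^o$, shifted so that $\min\phi=0$. Then $\phi$ is semistable, and its slopes are bounded in terms of the multidegree. Its values are continuous piecewise linear functions of the lengths with integer coefficients, compatible with isomorphisms and with contraction of edges.
\end{lem}

\begin{proof}
If $\psi_1(v)>\psi_2(v)$ and $\psi_1(w)\le\psi_2(w)$, then
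\begin{equation}\label{eq:ceil}
\left\lceil\frac{\psi_1(v)-\psi_1(w)}{\ell}\right\rceil+\left\lceil\frac{\psi_2(w)-\psi_2(v)}{\ell}\right\rceil\ge1,
\end{equation}
because the two fractions have positive sum.

Let $h$ interpolate $x^2/2$ linearly between the integers, so that its left derivative is $\lceil x\rceil-\frac12$. The convex function
\[
\psi\mapsto\sum_v\deg(v)\,\psi(v)+\sum_{e=vw}\ell_e\,h\Big(\frac{\psi(v)-\psi(w)}{\ell_e}\Big)
\]
is unchanged by adding constants, and is proper on $\{\psi(o)=0\}$. Lowering $\psi$ on $Y$ by a small $\varepsilon$ changes it by $-\varepsilon\theta_\psi(Y)$. So minimizers are semistable. Let $\phi^o$ be a minimizer vanishing at $o$ with the largest sum of values. Then
\begin{equation}\label{eq:strict}
\theta_{\phi^o}(Y)\le-\tfrac12\quad\text{for every proper subset $Y$ containing $o$,}
\end{equation}
since otherwise we could raise $\phi^o$ off $Y$. Suppose $\psi$ is semistable, $\psi(o)=0$, and $U=\{\psi>\phi^o\}$ is nonempty. Then \eqref{eq:ceil} gives $\theta_\psi(U)+\theta_{\phi^o}(U^c)\ge0$, a contradiction. Thus $\phi^o$ is the greatest semistable function vanishing at $o$, and it is the only one satisfying \eqref{eq:strict}.

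Applying semistability to the sets $\{\psi>t\}$ bounds the slopes. The ceiling is lower semicontinuous, so semistability and \eqref{eq:strict} pass to limits, including limits in which edges are contracted. Uniqueness then gives continuity and compatibility with contraction. If all edges leaving a nonempty proper subset $Y$ were broken, we would have $\theta_{\phi^o}(Y)+\theta_{\phi^o}(Y^c)=0$, against \eqref{eq:strict}. So the unbroken edges contain a spanning tree. Hence $\phi^o$ is always given by one of finitely many integral linear formulas, and is piecewise linear.

It remains to see that $\psi=\max(\psi_1,\psi_2)$ is semistable if $\psi_1$ and $\psi_2$ are. Split $Y$ into $Y_1=Y\cap\{\psi_1>\psi_2\}$ and the remainder $Y_2$. For $v\in Y_a$ and any $w$ we have $\psi(v)-\psi(w)\le\psi_a(v)-\psi_a(w)$. Using \eqref{eq:ceil} for the edges between $Y_1$ and $Y_2$, we get $\theta_\psi(Y)\le\theta_{\psi_1}(Y_1)+\theta_{\psi_2}(Y_2)\le0$.
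\end{proof}

We call $\phi$ the \emph{height function}. Let $m_0$ bound the slopes of all height functions on $B$. A \emph{wall} is a function $\max(\phi(v)-m\ell_e,0)$, with $v$ a vertex, $e$ an edge and $0\le m\le m_0$.

\begin{lem}\label{lem:steps}
There is a projective log modification $\tB\to B$, with $\tB$ smooth with simple normal crossings boundary, and for each $i$ a sequence
\[
0=t_0\le t_1\le\dots\le t_\nu=\max\phi
\]
of global sections of $\overline M_{\tB}$, with the following properties. Each $t_k-t_{k-1}$ cuts out a smooth boundary divisor $\Delta_k$. On each cone of $\tB$, every wall equals one of the $t_k$.
\end{lem}

\begin{proof}
By toroidal resolution \cite{ACMW} and barycentric subdivision, there is a smooth modification with simple normal crossings boundary on which all walls are linear. On a cone, a wall is a nonnegative integer combination of boundary divisors, and this expression extends it to a global function. Truncate these finitely many functions at $\max\phi$, and add $0$ and $\max\phi$ to the list. Subdivide and resolve again so that they are totally ordered on each cone, and sort them. Successive differences are effective boundary divisors. Insert further terms to add their components one at a time.
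\end{proof}

Over $\tB$, the height function is a piecewise linear function on a subdivision of the universal curve. Put
\[
P'=P(-\phi),\qquad E=R\pi_*P,\qquad E'=R\pi_*P'.
\]
Since $\phi\ge0$, there is a map $E'\to E$. The first claim of the next lemma is the observation underlying \cite{Du,HKP}.

\begin{lem}\label{lem:dudin}
On a geometric fiber, a nonzero section of $P'$ vanishes nowhere. If $P$ has the multidegree of $\OO(\alpha)$, for a function $\alpha$ linear with integer slope on each edge, then $\phi=\alpha-\min\alpha$.
\end{lem}

\begin{proof}
Let $Y$ be the set of components of $C$ on which the section is not identically zero. It is nonempty, as a section of $\OO_{\PP^1}(1)$ with two zeros is zero. Let $k$ be the number of edges leaving $Y$, and $k'$ the number of broken edges inside $Y$. The section vanishes at each unbroken edge leaving $Y$. The sum of the degrees of $P'$ on the components in $Y$, minus the number of these edges, is $\theta_\phi(Y)-k/2-k'$. This must be nonnegative, so $k=k'=0$. The section is thus nonzero on every component, and it has no zeros because the total degree is zero.

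For the second claim, let $Y$ be the set where $\phi-\alpha$ is maximal. The degree of $Y$ is the sum of the outgoing slopes of $\alpha$. So each edge leaving $Y$ contributes at least $\frac12$ to $\theta_\phi(Y)$, and there can be no such edge.
\end{proof}

The subdivided curve is projective, so $E'=[E_0\to E_1]$ for vector bundles $E_0,E_1$. Let $\PP(E')\subset\PP(E_0)$ be the derived zero locus of $\OO(-1)\to E_1$. Restoring the index, let $\fN_i$ be the total space of $\OO(-1)$ over $\PP(E'_i)$. It maps to $\VV(E'_i)$. Put $\fN=\fN_1\times_{\tB}\dots\times_{\tB}\fN_r$.

\begin{lem}\label{lem:model}
The stack $\fN$ is smooth, and is isomorphic over $\fV$ to the log modification of $\fM$ induced by $\tB\to B$. In particular $\OO_{\fN}$ pushes forward to $\OO_{\fM}$. The map $\fN\to\fV\times_B\tB$ is a closed immersion.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dudin}, the truncation of $\fN$ parametrizes line bundles $A_i$ on the base, with sections, together with isomorphisms $\pi^*A_i\cong P_i'$. Give it the log structure pulled back from $\tB\times\cA^r$. For a log scheme $U$ over $\tB$, a lift to this stack consists of sections $\mu_i$ of $\overline M_U$ and isomorphisms $\pi^*\OO(\mu_i)\cong P_i(-\phi_i)$. These force all edges to be unbroken, and $\alpha_i=\phi_i+\mu_i$ defines a map to $\fM$.

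Conversely, suppose we are given $\alpha_i\ge0$ and $\OO(\alpha_i)\cong P_i$. Apply Lemma \ref{lem:dudin} after each local homomorphism from a stalk of $\overline M_U$ to $\mathbb R_{\ge0}$. It shows that $\alpha_i-\phi_i$ is constant on fibers and nonnegative, so it is a section $\mu_i$ of $\overline M_U$. The two constructions are inverse, and they give the same sections of $L_i$.

The truncation of $\fN$ is therefore the stated modification. It is log smooth with free monoids, hence smooth. By \eqref{eq:dim} its dimension is the virtual dimension of $\fN$, so $\fN$ is classical. The statement about structure sheaves is the usual one for proper birational toric maps.

Finally, $\fN_i\to\VV(E_i')$ is proper, and on classical points it is a monomorphism because $A_i=\pi_*P_i'$. The map $E_i'\to R\pi_*\overline L_i$ is injective on $H^0$ of every fiber, by Lemma \ref{lem:dudin} and because $\phi_i$ vanishes at some vertex. So it induces a closed immersion.
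\end{proof}

Pulling back along $\epsilon$, we obtain a quasi-smooth modification $\widetilde\cM=\cM\times_\fV\fN$ of $\Mlog$, embedded equivariantly in $\cM\times_B\tB$.

\section{Varying the Obstruction Theory}

We now compare $\fN_i$ with $\VV(E')$, and then $E'$ with $E$. The index $i$ is again fixed. For a perfect complex $Q$ of amplitude $[0,1]$ and rank $\chi$, and an integer $d$, put
\[
\sS^d_+(Q)=\Sym^d(Q^\vee),\qquad \sS^d_-(Q)=\Sym^{-d-\chi}(Q)\otimes\det Q\,[-\chi].
\]
Negative symmetric powers are zero. For either sign,
\begin{equation}\label{eq:mult}
\sS^d\big(Q_1\otimes\OO(-t)\oplus Q_2\big)=\bigoplus_{d'}\sS^{d'}(Q_1)\otimes\sS^{d-d'}(Q_2)\otimes\OO(d't).
\end{equation}

\begin{lem}\label{lem:serre}
The pushforward of $\OO_{\PP(E')}(d)$ to $\tB$ is filtered by $\sS_+^d(E')$ and $\sS_-^d(E')[1]$. On $\VV(E')$, the sheaf $\OO_{\fN_i}$ is filtered by $\OO_{\VV(E')}$ and the complexes $\sS^d_-(E')[1]$, $0\le d\le g-1$, placed on the zero section.
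\end{lem}

\begin{proof}
Let $e_0,e_1$ be the ranks of $E_0,E_1$. We may assume $e_0\ge2$. Resolve $\OO_{\PP(E')}(d)$ by the Koszul complex with terms $\Lambda^jE_1^\vee(d-j)$. The row of $H^0$'s is $\Sym^d(E'^\vee)$. The row of top cohomology groups has $\Lambda^jE_1^\vee\otimes\Sym^{j-d-e_0}E_0\otimes\det E_0$ in degree $e_0-1-j$. Writing $\Lambda^jE_1^\vee=\Lambda^{e_1-j}E_1\otimes\det E_1^\vee$ identifies this row with $\sS^d_-(E')[1]$.

The pushforward of $\OO_{\fN_i}$ is the sum of these pushforwards over $d\ge0$. Since $E'$ has rank $1-g$, the cone of $\Sym E'^\vee\to\OO_{\fN_i}$ is a graded module concentrated in degrees $0\le d\le g-1$. Filter it by degree.
\end{proof}

For sections $a\le b$ of a characteristic group, let $[a,b]^d$ denote the fiber of $\OO(da)\to\OO(db)$ if $d\ge0$, and the cone of $\OO(db)\to\OO(da)$ if $d\le0$. It has class $\OO(da)-\OO(db)$ and is supported on the divisor of $b-a$.

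A \emph{stratum} $S\subset\tB$ is a connected component of an intersection of boundary divisors. It is smooth. Fix a step $k$ and write $\Delta=\Delta_k$. The restriction of $[t_{k-1},t_k]^d$ to $S$ is filtered by
\begin{equation}\label{eq:pieces}
\begin{aligned}
&\OO(dt_k+j\Delta)\otimes\OO_\Delta|_S &&\text{for } 0<j\le-d,\\
&\OO(dt_k+j\Delta)\otimes\OO_\Delta|_S[-1] &&\text{for } -d<j\le0.
\end{aligned}
\end{equation}
The derived restriction $\OO_\Delta|_S$ is $\OO_{S\cap\Delta}$ if $S\not\subset\Delta$. Otherwise it is filtered by $\OO_S(-\Delta)[1]$ and $\OO_S$. We thus obtain a list of shifted line bundles on $S\cap\Delta$, which we call the \emph{pieces} of $[t_{k-1},t_k]^d$. There are none if $d=0$. The pieces of a product of such complexes are formed one factor at a time.

Let $q:\cR\to S$ be the log stack parametrizing a section $t$ with $t_{k-1}\le t\le t_k$. Thus $\cR=S\times_\cA\cA^2$, where $\cA^2\to\cA$ is the multiplication map, which is flat. Write $x$ and $y$ for the canonical sections of $\OO(t-t_{k-1})$ and $\OO(t_k-t)$. Locally $\cR$ is the quotient by $\mathbb G_m$ of $\{xy=\delta\}$, where $\delta$ is an equation of $\Delta$. The open substacks $x\ne0$ and $y\ne0$ are copies of $S$, on which $t=t_{k-1}$ and $t=t_k$ respectively. The classical closed substack $x=y=0$ is $\cR_0=(S\cap\Delta)\times B\mathbb G_m$.

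\begin{lem}\label{lem:wall}
Let $\cF_t$ be a direct sum of perfect complexes on $\cR$. Suppose its restriction to $\cR_0$ is a finite sum $\bigoplus_dW_d\otimes\OO(dt)$, with $W_d$ complexes on $S\cap\Delta$. Then $\cF_{t_{k-1}}$ is filtered by $\cF_{t_k}$ and the tensor products of the $W_d$ with the pieces of $[t_{k-1},t_k]^d$. If $\cF_t$ is a module over an algebra pulled back from $S$, this is a filtration of modules.
\end{lem}

\begin{proof}
For a complex $\mathcal G$ on $\cR$, put $\mathcal G^w=q_*(\mathcal G\otimes\OO(w(t-t_k)))$. Write $\cF=\cF_t$. There are two sequences of maps
\[
\cF^0\xrightarrow{x}\cF^1(\Delta)\xrightarrow{x}\cF^2(2\Delta)\to\cdots,\qquad
\cF^0\xrightarrow{y}\cF^{-1}\xrightarrow{y}\cF^{-2}\to\cdots,
\]
with colimits $\cF_{t_{k-1}}$ and $\cF_{t_k}$. Write $\cF/x$, $\cF/y$ and $\cF/(x,y)$ for the tensor products with the Koszul complexes. The cones in the first sequence are $(\cF/x)^w(w\Delta)$ for $w>0$. Those in the second are $(\cF/y)^w$ for $w<0$. There are triangles
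\begin{gather*}
(\cF/x)^{w+1}\to(\cF/x)^w\to(\cF/(x,y))^w,\\
(\cF/y)^{w-1}(-\Delta)\to(\cF/y)^w\to(\cF/(x,y))^w.
\end{gather*}
The derived locus $x=y=0$ is the product of $B\mathbb G_m$ with the derived intersection of $S$ and $\Delta$. So $(\cF/(x,y))^{-d}$ is filtered by the products of $W_d\otimes\OO(dt_k)$ with the one or two shifted line bundles that make up $\OO_\Delta|_S$.

Locally on $S$, a perfect complex on $\cR$ is a finite complex of sums of powers of $\OO(t)$. The module $\OO^w$ is free on $x^w$ for $w\ge0$, and on $y^{-w}$ for $w\le0$. Hence, on each perfect summand of $\cF$, we have $(\cF/x)^w=0$ for $w\gg0$ and $(\cF/y)^w=0$ for $w\ll0$. Only finitely many $W_d$ are nonzero, so the triangles make these bounds uniform. Both sequences therefore stabilize.

The triangles now filter the cone of $\cF^0\to\cF_{t_{k-1}}$ by the terms in the first line of \eqref{eq:pieces}, tensored with $W_d$. They filter the fiber of $\cF^0\to\cF_{t_k}$ by those in the second line. All maps used are linear over any algebra pulled back from $S$.
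\end{proof}

We apply this to the following family. Let $\phi_t$ take the value $\max(\phi(v),t)$ at each vertex $v$ of $C$, and extend it over the edges by the rule of section 3. Then $\phi_0=\phi$, the function $\phi_{t_\nu}$ is the constant $\max\phi$, and $\phi_t\ge t$. On $\cR$ the section $t$ is comparable with every wall. So the lengths of the segments of each broken edge lie in $\overline M_\cR$, and $\phi_t$ is a piecewise linear function on a subdivision of the curve over $\cR$. For a subcurve $Y$ of $C|_S$ with a line bundle $P_Y$, we obtain a perfect complex on $\cR$,
\[
Q_t(Y)=R\pi_*\big(P_Y(-\phi_t|_Y)\big).
\]

Along $\Delta$, no wall lies strictly between $t_{k-1}$ and $t_k$. So over $S\cap\Delta$ the curve $Y$ is the union of a lower part $Z$, where $\phi\le t_{k-1}$, and an upper part $Y'$, where $\phi\ge t_k$. An edge $e$ joining them, with upper end $v_e$, has a unique integer $m_e\ge1$ such that
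\begin{equation}\label{eq:me}
\phi(v_e)-m_e\ell_e\le t_{k-1}<t_k\le\phi(v_e)-(m_e-1)\ell_e .
\end{equation}
In particular $\ell_e\ge t_k-t_{k-1}$, so the node $q_e$ persists along $S\cap\Delta$, and $m_e$ is locally constant there.

\begin{lem}\label{lem:split}
Put $P_{Y'}=P_Y|_{Y'}(\sum(m_e-1)q_e)$. Then
\[
Q_t(Y)|_{\cR_0}=R\pi_*\Big(P_Y|_Z\big(-\sum m_eq_e\big)\Big)\otimes\OO(-t)\ \oplus\ Q_{t_k}(Y').
\]
If $(Y,P_Y)=(C,P)$, then $Q_{t_k}(Y')=H[-1]$ for a vector bundle $H$.
\end{lem}

\begin{proof}
On $\cR_0$ we have $\phi_t=t$ on $Z$, and $\phi_t=\phi=\phi_{t_k}$ on $Y'$. Each edge between them is broken, with slopes $m_e$ and $m_e-1$. A section of $\OO_{\PP^1}(1)$ is freely determined by its values at two points. So the cohomology is the direct sum of the cohomology on the two sides, and \eqref{eq:restr} gives the formula.

Now take $Y=C$. Then $Z$ is nonempty, because $\min\phi=0$. For an edge from $z\in Z$ to $v_e$, put $n_e=\lceil(\phi(v_e)-\phi(z))/\ell_e\rceil$. Then $n_e\ge m_e$. On a geometric fiber, the sections of $P|_{Y'}(\sum(n_e-1)q_e)(-\phi|_{Y'})$ are exactly the sections of $P'$ that vanish on $Z$. Indeed, if $\phi$ is unbroken on $e$, its slope is $n_e$ and one vanishing condition is imposed at $q_e$. If it is broken, its upper slope is $n_e-1$ and no condition is imposed. By Lemma \ref{lem:dudin} there are no nonzero sections of this kind. Hence $Q_{t_k}(Y')$ has no $H^0$ on any fiber.
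\end{proof}

\section{The Virtual Localization Formula}

\subsection{Virtual Localization in $K$-theory}
Let $T=\CC^*$ act on a quasi-smooth Deligne--Mumford stack $\mathcal Y$ whose obstruction theory has a global equivariant resolution. Replace $T$ by a finite cover acting trivially on the fixed stack. For a component $F$ of the fixed stack, the fixed part of the obstruction theory defines $\OO_F^{\vir}$, and the moving part defines $N_F^{\vir}$. Write $\lambda_{-1}=\sum(-1)^k\Lambda^k$, extended multiplicatively to differences of bundles. The $K$-theoretic form of \cite{GP} states that
\begin{equation}\label{eq:loc}
\OO^{\vir}_{\mathcal Y}=\sum_F\iota_{F*}\frac{\OO^{\vir}_F}{\lambda_{-1}\big((N_F^{\vir})^\vee\big)}
\end{equation}
after tensoring $K_0^T(\mathcal Y)$ with the fraction field of the representation ring \cite{FG,Qu,KS}. We will use it for stacks finite over $\cM$. These have the required resolutions by \cite{GP} and the embedding lemma of \cite[Section 3]{MR}.

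\subsection{Types of Level Structures}

\begin{definition}\label{def:level}
A \emph{level structure} for $D_i$ on a point of $B$ consists of
\begin{itemize}
\item a decomposition $C=Z_0\cup\dots\cup Z_s$, $s\ge0$, into nonempty subcurves without common components, called levels;
\item an integer $m_e\ge1$ for each node $q_e$ joining different levels;
\item integers $d_0,\dots,d_s$, and one of the two types below.
\end{itemize}
Put
\[
\sE_l=R\pi_*\Big(P_i|_{Z_l}\Big(-\sum_{e\text{ going up}}m_eq_e+\sum_{e\text{ going down}}(m_e-1)q_e\Big)\Big),\qquad\chi_l=\operatorname{rk}\sE_l .
\]
\emph{Type I.} We require $\sum_ld_l=0$, $d_l\ge0$ for $l\ge1$, and $\sum_{l\ge1}(d_l+\chi_l)\le0$. The level $Z_0$ is called \emph{free}, and $\mathsf V_i=\bigotimes_{l\ge1}\sS_+^{d_l}(\sE_l)$.

\noindent\emph{Type II.} We require $\sum_ld_l\ge0$, and $d_l+\chi_l\le0$ for all $l$. No level is free, and $\mathsf V_i=\big(\bigotimes_{l\ge0}\sS_-^{d_l}(\sE_l)\big)[1]$.
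\end{definition}

The levels that are not free will map into $D_i$. In type I, let $\mathsf K_i=R\pi_*(\overline L_i|_{Z_0}(-\sum q_e))$, and let $\mathsf J_i$ be the cone of $\sE_0\to\mathsf K_i$. This cone is a vector bundle. If $\mathbb L$ denotes the cotangent line of $Z_0$, its class is
\[
\mathsf J_i=\sum_{p_j\in Z_0}\sum_{k=1}^{c_{ij}-1}L_i|_{p_j}\otimes\mathbb L_{p_j}^k+\sum_{q_e\in Z_0}\sum_{k=1}^{m_e-1}L_i|_{q_e}\otimes\mathbb L_{q_e}^k .
\]
In type II put $\mathsf K_i=\mathsf J_i=0$.

Given a level structure for each $i$, cut $C$ at every node which joins different levels for some $i$. The \emph{level graph} $G$ has a vertex for each connected piece $C_v$ and an edge for each such node. It records genera, markings, degrees of the $L_i$, levels, types, and the integers $m_e$ and $d_l$. Let $B_G$ be the stack of points of $B$ with level structures of graph $G$. It is smooth, and finite and unramified over $B$. On it we have
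\[
\mathsf V_G=\bigotimes_i\mathsf V_i,\qquad\mathsf J_G=\bigoplus_i\mathsf J_i,\qquad\mathsf K_G=\bigoplus_i\mathsf K_i.
\]

We next define the toric coefficient. Let $N_G$ be the total space of the normal bundle $\bigoplus_e\OO(\ell_e)$ of $B_G\to B$. The coordinate hyperplanes and the boundary of $B_G$ give it a log structure. Its cones are the orthants of edge lengths of the curves in $B_G$. On such an orthant, for each $i$ and each $l<s$, set
\begin{align*}
a_l&=\max\Big(\max_{v\in Z_0\cup\dots\cup Z_l}\phi_i(v),\ \max_e\big(\phi_i(v_e)-m_e\ell_e\big)\Big),\\
b_l&=\max\Big(a_l,\ \min\Big(\min_{v\in Z_{l+1}\cup\dots\cup Z_s}\phi_i(v),\ \min_e\big(\phi_i(v_e)-(m_e-1)\ell_e\big)\Big)\Big).
\end{align*}
Here $v$ runs over irreducible components, $e$ runs over the nodes going up from $Z_l$, and $v_e$ is the component at the upper end of $e$. So $(a_l,b_l)$ is the interval, possibly empty, of heights at which a cut separates the levels $\le l$ from the others and produces the given $m_e$. Let $\widetilde N_G\to N_G$ be a log modification on which these functions and the $\max\phi_i$ are linear.

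\begin{definition}\label{def:C}
The complex $\mathsf C_G$ is the pushforward along $\widetilde N_G\to B_G$ of
\begin{equation}\label{eq:C}
\bigotimes_{i=1}^r\Big(\OO(d_s\max\phi_i)\otimes\bigotimes_{l<s}[a_l,b_l]^{d_l}\Big),
\end{equation}
where the $i$-th factor uses the $i$-th level structure. We put $\Theta_G=\mathsf V_G\cdot\lambda_{-1}(\mathsf J_G^\vee)\cdot\mathsf C_G$.
\end{definition}

Each edge $e$ of $G$ satisfies $b_l-a_l\le\ell_e$ for some $i$ and $l$. So \eqref{eq:C} is supported over the zero section, and $\mathsf C_G$ is perfect. By the projection formula it does not depend on $\widetilde N_G$. It vanishes if some $m_e>m_0$, so only finitely many $G$ contribute.

\begin{remark}\label{rem:toric}
The coefficient $\mathsf C_G$ is combinatorial. It is pulled back from a closed substack of the Artin fan of $N_G$, which has one point for each dual graph. By d\'evissage it is an integer combination of boundary strata of $B_G$, decorated with representations of the groups generated by the torus of edge lengths and the automorphisms of the graph. Write $e^z=\OO(z)$. On the open stratum of a dual graph with labeled edges, Brion's formula \cite{Br} gives
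\[
\mathsf C_G=\prod_{e\notin G}(1-e^{-\ell_e})\ \sum_\sigma\frac{\prod_i\big(e^{d_s\max\phi_i}\prod_{l<s}(e^{d_la_l}-e^{d_lb_l})\big)\big|_\sigma}{\prod_z(1-e^{-z})}.
\]
Here $\sigma$ runs over the maximal cones of a smooth subdivision of the orthant, and $z$ over the basis of the dual monoid of $\sigma$.
\end{remark}

\subsection{Description of the terms through ordinary stable maps}
For a vertex $v$ of $G$, let $I_v$ be the set of $i$ for which $C_v$ is not on a free level. Write $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$. Consider
\[
\coprod\ \prod_v\overline{\cM}_{g_v,n_v}(D_{I_v},\beta_v),
\]
the union being over classes $\beta_v$ with sum $\beta$ and with the degrees recorded by $G$. Impose the following conditions by fiber products. The two branches of an edge $vw$ have the same image in $D_{I_v\cap I_w}$. A marking $p_j\in C_v$ maps to $D_i$ for every $i\notin I_v$ with $c_{ij}\ne0$. Let $\cM_G$ be the quotient of the result by $\Aut G$. It is quasi-smooth, and before taking the quotient its virtual structure sheaf is the Gysin pullback of those of the factors. It has a finite gluing map $\xi_G:\cM_G\to\cM$. We use the map $\cM_G\to B_G$ to pull back $\Theta_G$.

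\begin{lem}\label{lem:known}
Let $\VV(\mathsf K_G)\to\fV$ be given by extending sections by zero. Then $\cM_G=\cM\times_\fV\VV(\mathsf K_G)$.
\end{lem}

\begin{proof}
Apart from the stability condition, $\cM_G$ is built from the $D_I$ by mapping stacks and fiber products. Each $D_I$ is the pullback of a stratum of $\cA^r$. Since limits commute with limits, $\cM_G$ is the base change of the same construction for $\cA^r$, along the map from maps $C\to X$ to maps $C\to\cA^r$. For $\cA^r$ the construction gives line bundles $L_i$ on $C$ and, in type I, a section of $L_i$ on the free level. This section vanishes at the nodes leaving that level and at the markings with $c_{ij}\ne0$. These data form $\VV(\mathsf K_G)$. Finally, a map is stable exactly when its restrictions to the pointed curves $C_v$ are.
\end{proof}

We now assemble the results of section 4 for one index $i$. Let $S$ be a stratum. Choose steps $k_0<\dots<k_{s-1}$ and a component $S'$ of $S\cap\Delta_{k_0}\cap\dots\cap\Delta_{k_{s-1}}$. Cutting at these steps divides the curve over $S'$ into $Z_0,\dots,Z_s$. A node going up from $Z_l$ receives the integer $m_e$ given by \eqref{eq:me} for the step $k_l$. We keep only the choices for which all $Z_l$ are nonempty. Complete these data to a level structure in all possible ways, and let $\mathcal P$ run over the pieces on $S'$ of
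\begin{equation}\label{eq:chain}
\OO(d_s\max\phi)\otimes\bigotimes_{l<s}[t_{k_l-1},t_{k_l}]^{d_l}.
\end{equation}

\begin{lem}\label{lem:rankone}
On $\VV(E)|_S$, the restriction of $\OO_{\fN_i}$ is filtered by one object for each of these choices. The object is $\mathcal P\otimes\mathsf V_i\otimes\OO_{\VV(\sE_0)}$ in type I, and $\mathcal P\otimes\mathsf V_i$, placed on the zero section, in type II.
\end{lem}

\begin{proof}
By Lemma \ref{lem:serre}, we have to filter $\OO_{\VV(E')}$ and the complexes $\sS^d_-(E')[1]$ with $d\ge0$.

Put $\mathcal E_t=Q_t(C)\otimes\OO(t)$, so that $\mathcal E_0=E'$ and $\mathcal E_{t_\nu}=E$. Since $\phi_t\ge t$, there is a map $\mathcal E_t\to E$, which makes $\Sym\mathcal E_t^\vee$ a module over $\Sym E^\vee$. At the step $k$, Lemma \ref{lem:split} gives
\[
\mathcal E_t|_{\cR_0}=\sE_0\ \oplus\ Q_{t_k}(Y')\otimes\OO(t),
\]
where $\sE_0$ belongs to the lower part $Z_0$. The map to $E$ is extension by zero on the first summand and vanishes on the second. Hence
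\[
\Sym\mathcal E_t^\vee|_{\cR_0}=\bigoplus_{d\ge0}\OO_{\VV(\sE_0)}\otimes\sS^d_+(Q_{t_k}(Y'))\otimes\OO(-dt).
\]
The sum is finite, because $\sS_+^d(H[-1])=\Lambda^dH^\vee[d]$ vanishes for $d>\operatorname{rk}H$. Apply Lemma \ref{lem:wall} for $k=1,\dots,\nu$. It filters $\OO_{\VV(E')}$ by $\OO_{\VV(E)}$, which is the term of type I with $s=0$, and by the objects
\[
\OO_{\VV(\sE_0)}\otimes\sS^d_+(Q_{t_k}(Y'))\otimes\big(\text{a piece of }[t_{k-1},t_k]^{-d}\big),\qquad0\le d\le-\operatorname{rk}Q_{t_k}(Y').
\]

As $E'=Q_{t_0}(C)$, in both types it remains to filter a complex $\sS^d(Q_{t_k}(Y))$ on a stratum. Apply Lemma \ref{lem:wall} to $\sS^d(Q_t(Y))$ at each step $k'>k$. At $t=t_\nu$ we reach $\sS^d(R\pi_*P_Y)\otimes\OO(d\max\phi)$, which makes $Y$ the top level. By Lemma \ref{lem:split} and \eqref{eq:mult}, the step $k'$ contributes
\[
\sS^{d'}(\sE)\otimes\sS^{d-d'}(Q_{t_{k'}}(Y'))\otimes\big(\text{a piece of }[t_{k'-1},t_{k'}]^{d'}\big),
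\]
where $\sE$ is the complex that Definition \ref{def:level} attaches to the lower part $Z$ of $Y$. If $Z$ is empty, then $d'=0$ and there are no pieces. The upper part $Y'$ is never empty, since it contains the vertices where $\phi$ is maximal. We treat $\sS^{d-d'}(Q_{t_{k'}}(Y'))$ by descending induction on $k$.

This splits $d$ among the levels of $Y$ in all possible ways. In type I we obtain $-d_0=\sum_{l\ge1}d_l\le-\sum_{l\ge1}\chi_l$, and in type II we obtain $\sum_ld_l\ge0$. The other inequalities of Definition \ref{def:level} only discard vanishing symmetric powers.
\end{proof}

\begin{thm}\label{thm:1}
Let $T$ be a torus acting on $(X,D)$. In $K_0^T(\cM)$,
\[
\rho_*\OO^{\vir}_{\Mlog}=\sum_G\xi_{G*}\big(\Theta_G\cdot\OO^{\vir}_{\cM_G}\big).
\]
More precisely, in the equivariant derived category of $\cM$ the left side is filtered by objects
\[
\xi_{G*}\big(\mathsf V_G\otimes\Lambda^k\mathsf J_G^\vee[k]\otimes\mathsf C'\otimes\OO^{\vir}_{\cM_G}\big),\qquad 0\le k\le\operatorname{rk}\mathsf J_G,
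\]
where for each $G$ the $\mathsf C'$ are perfect complexes on $B_G$ whose classes add up to $\mathsf C_G$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:rankone} for $i=1$ on $\tB$, then for $i=2$ on each resulting stratum, and so on. This filters the pushforward of $\OO_\fN$ to $\fV\times_B\tB$. Each term lives over a stratum $S$ carrying $r$ level structures, and these define a proper map $p:S\to B_G$. The term is the product of a shifted line bundle $\mathcal P$ on $S$ with the pullback of
\[
\mathsf V_G\otimes\OO_{\VV(\bigoplus\sE_0)},
\]
the sum being over the indices of type I. Now $\VV(\bigoplus\sE_0)$ is the derived zero locus of a section of $\mathsf J_G$ on $\VV(\mathsf K_G)$, so its structure sheaf is filtered by the $\Lambda^k\mathsf J_G^\vee[k]$. Push forward to $\fV$ and pull back to $[\cM/T]$. By the projection formula, base change, and Lemmas \ref{lem:model} and \ref{lem:known}, we obtain the stated filtration with $\mathsf C'=p_*\mathcal P$.

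We must still add up the classes $p_*\mathcal P$. Take $\widetilde N_G$ to be given by the same subdivision as $\tB$. Over the zero section it agrees with $\tB\times_BB_G$ as a classical log stack. For each $i$ and $l$ put $\hat t_k=\min(b_l,\max(a_l,t_k))$. These functions increase from $a_l$ to $b_l$. In $K$-theory with supports we therefore have
\[
[a_l,b_l]^{d_l}=\sum_k[\hat t_{k-1},\hat t_k]^{d_l}.
\]
The divisor of $\hat t_k-\hat t_{k-1}$ is the open and closed part of $\Delta_k$ on which $(t_{k-1},t_k)\subset(a_l,b_l)$. Along it, $\hat t_{k-1}=t_{k-1}$ and $\hat t_k=t_k$.

Expand \eqref{eq:C} accordingly. Each choice of steps gives the product over $i$ of the complexes \eqref{eq:chain}, on those components of the intersection of the $\Delta_k$ where cutting at these steps reproduces the given level structures. The steps increase with $l$ automatically, because the levels are nonempty. These components are exactly the strata $S$ above, with the same line bundles, so the pieces are the same $\mathcal P$. Hence $\sum p_*\mathcal P=\mathsf C_G$.
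\end{proof}

Applying \eqref{eq:loc} to each $\cM_G$, and writing $\iota_F$ for the map $F\to\cM$, we obtain the localization formula.

\begin{thm}[Log Virtual Localization in $K$-theory]\label{thm:2}
Let $T=\CC^*$ act on $(X,D)$. In the localization of $K_0^T(\cM)$,
\[
\rho_*\OO^{\vir}_{\Mlog}=\sum_G\ \sum_{F\subset\cM_G^T}\iota_{F*}\frac{\big(\mathsf V_G\cdot\lambda_{-1}(\mathsf J_G^\vee)\cdot\mathsf C_G\big)|_F\cdot\OO^{\vir}_F}{\lambda_{-1}\big((N^{\vir}_F)^\vee\big)} .
\]
\end{thm}

For example, let $X$ be toric, let $D$ be any union of toric divisors, and let $T$ be a generic one-parameter subgroup. By the description of fixed maps in \cite{GP}, each $F$ is a finite quotient of a product of moduli spaces of stable curves. The normalization sequence expresses $\sE_l$ and $N_F^{\vir}$ through Hodge bundles, cotangent lines and characters. Together with Remark \ref{rem:toric}, the theorem reduces the logarithmic quantum $K$-invariants of $(X,D)$, in every genus, to Euler characteristics of tautological bundles on these spaces and their boundary strata.

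\begin{remark}
We illustrate the two types.

(a) Let $X$ be a curve, $D$ a point with tangent line $N$, and $\beta=0$. Then $\phi=0$, so only $s=0$ occurs. Let $\mathbb E$ be the Hodge bundle, so that $\sE_0=N-N\otimes\mathbb E^\vee$ in type II. Theorem \ref{thm:1} says that
\[
\lambda_{-1}\big(\mathbb E\otimes\Omega_X(D)\big)-\lambda_{-1}(\mathbb E\otimes\Omega_X)=(-1)^g\sum_{k=0}^{g-1}\Sym^k\sE_0\cdot\det\sE_0\cdot\OO_D .
\]
Both sides are indeed equal to $\sum_{k\ge1}(-1)^k\Lambda^k\mathbb E\cdot(1+N^{-1}+\dots+N^{1-k})\cdot\OO_D$.

(b) Consider rational conics in $\PP^2$ tangent to a line $D_1$ at $p_1$ and to a line $D_2$ at $p_2$. Let the curve consist of two lines attached to a contracted component carrying both markings. Put the lines on level $0$ and the contracted component on level $1$, in type I, with $m_e=1$ and $d_1=1$. Over the open stratum, the corresponding factor of \eqref{eq:C} is $\OO(\min(\ell_1,\ell_2))-\OO$. If this level structure is used for one $D_i$ and the trivial one for the other, the pushforward is $0$. If it is used for both, the pushforward is $-\OO(\ell_1+\ell_2)$. This term removes the extra component responsible for the failure of the naive product formula in \cite{NR}.
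\end{remark}

Let $v$ and $v_G$ be the virtual dimensions of $\Mlog$ and $\cM_G$. Let $\vartheta_G$ be the part of degree $v_G-v$ of $\operatorname{ch}(\Theta_G)\operatorname{td}(T^{\vir}_{\cM_G})$.

\begin{cor}\label{cor:chow}
In the localized equivariant Chow group of $\cM$, with rational coefficients,
\[
\rho_*[\Mlog]^{\vir}=\sum_G\sum_{F\subset\cM_G^T}\iota_{F*}\frac{\vartheta_G\cap[F]^{\vir}}{e(N_F^{\vir})}.
\]
\end{cor}

\begin{proof}
The stacks $\widetilde\cM$ and $\cM_G$ are quasi-smooth, and they are projective over the quotient stack $\cM$. The Riemann--Roch map of \cite{EG} commutes with the pushforwards to $\cM$, and it sends $\OO^{\vir}$ to $\operatorname{td}(T^{\vir})\cap[\ \cdot\ ]^{\vir}$ \cite{FG,RS}. Since $\fN\to\fM$ is proper and birational, $[\widetilde\cM]^{\vir}$ pushes forward to $[\Mlog]^{\vir}$. Apply the Riemann--Roch map to Theorem \ref{thm:1}, take the part of dimension $v$, and use \cite{GP} on each $\cM_G$.
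\end{proof}

Suppose $D$ is smooth and pointwise fixed. The virtual class of Kim's space pushes forward to $[\Mlog]^{\vir}$ \cite{AMW}, and the localized Chow group of $\cM$ is a direct sum over the components of $\cM^T$. So the terms of the Molcho--Routis formula lying over a given component add up to the terms of Corollary \ref{cor:chow} lying over it.

\subsection{Logarithmic insertions and negative contact orders}
Now allow arbitrary integers $c_{ij}$, and put $\Pi=\{(i,j):c_{ij}<0\}$. The construction of $\fN$ is unchanged, and on it $\alpha_i=\phi_i+\mu_i$ with $\OO(\mu_i)=\OO(-1)$. Let $\mathcal K$ be the Koszul complex of the canonical sections of the $\OO(\alpha_i(p_j))$, $(i,j)\in\Pi$. On their common zero locus the section of $P_i$ vanishes near $p_j$, so this locus maps to $\fV$.

Fix a section $\eta$ of $\overline M^{\mathrm{gp}}_{\tB}$ and a vector $\kappa\in\mathbb Z^r$. The complex $\mathcal K\otimes\OO(\eta-\sum\kappa_i\mu_i)$ defines a class on the zero locus. Push it to $\fV$, pull it back along $\epsilon$, and call the result $\mathsf O(\eta,\kappa)\in K_0^T(\cM)$. If $\Pi$ is empty, this is $\rho_*\OO^{\vir}$ with a piecewise linear insertion. If $\eta=0$ and $\kappa=0$, it is the $K$-theoretic form of the refined punctured class of \cite{BNR}.

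To define a level structure of \emph{weight} $w$, replace the conditions on $\sum d_l$ in Definition \ref{def:level} by $\sum d_l=w$ in type I and $\sum d_l\ge w$ in type II. Also allow a type III, with no free level, all $d_l\ge0$, $\sum d_l<w$, and $\mathsf V_i=\big(\bigotimes_{l\ge0}\sS_+^{d_l}(\sE_l)\big)[1]$. Define $\Theta_G(\eta)$ by inserting the factor $\OO(\eta)$ in \eqref{eq:C}.

\begin{thm}\label{thm:3}
In $K_0^T(\cM)$,
\[
\mathsf O(\eta,\kappa)=\sum_{\Pi'\subset\Pi}(-1)^{|\Pi'|}\sum_G\xi_{G*}\Big(\Theta_G\Big(\eta-\sum_{(i,j)\in\Pi'}\phi_i(p_j)\Big)\cdot\OO^{\vir}_{\cM_G}\Big).
\]
Here the $i$-th level structure of $G$ has weight $\kappa_i+\#\{j:(i,j)\in\Pi'\}$, and has no marking with $c_{ij}<0$ on a free level. For $T=\CC^*$, substituting \eqref{eq:loc} gives the corresponding localization formula.
\end{thm}

\begin{proof}
The factor $\OO(\eta)$ is pulled back from $\tB$ and can be carried along. Fix $i$, let $\Pi$ now denote the negative markings for $D_i$, and put $w=\kappa_i+|\Pi'|$. Let $V^-\subset\VV(E)$ be the locus of sections vanishing to order $1-c_{ij}$ at these markings. It maps to $\VV(R\pi_*\overline L_i)$. We work in the Grothendieck group of coherent complexes supported on $V^-$, which is $K_0(V^-)$ by d\'evissage.

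Let $\mathcal K_t$ be the Koszul complex of the sections of $\OO(\phi_t(p_j)-t)$, $j\in\Pi$. Repeat the proof of Lemma \ref{lem:rankone} with $\mathcal K_t\otimes\OO(\kappa_it)\otimes\Sym\mathcal E_t^\vee$ in place of $\Sym\mathcal E_t^\vee$. If $\Pi$ is nonempty, $\mathcal K_{t_\nu}$ is acyclic. On $\cR_0$, the complex $\mathcal K_t$ is acyclic if a negative marking lies on $Z_0$. Otherwise its differential vanishes, and it equals
\[
\bigoplus_{\Pi'}\OO\Big(|\Pi'|\,t-\sum_{j\in\Pi'}\phi(p_j)\Big)[|\Pi'|].
\]
So $\mathcal K_0\otimes\OO_{\VV(E')}$ is filtered by the stated terms of type I, all of which are supported on $V^-$.

By Lemma \ref{lem:serre}, passing to $\mathcal K_0\otimes\OO_{\fN_i}$ adds $-\mathcal K_0\cdot\sum_{d\ge0}\sS_-^d(E')$ on the zero section. The complexes $\mathcal K\otimes\OO(-\kappa_i\mu_i)$ and $\mathcal K_0$ on $\fN_i$ are related, term by term, by powers of the section of $\OO(\mu_i)$. Their difference is therefore the class
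\[
\sum_{\Pi'}(-1)^{|\Pi'|}\,\OO\Big(-\sum_{j\in\Pi'}\phi(p_j)\Big)\cdot\big(\OO(-w\mu_i)-\OO\big),
\]
supported on $\PP(E')$. By Lemma \ref{lem:serre} again, $\OO(-d\mu_i)-\OO(-(d+1)\mu_i)$ pushes forward to $\sS_+^d(E')-\sS_-^d(E')$ for every integer $d$. So the total contribution of $\Pi'$ on the zero section is $(-1)^{|\Pi'|}\OO(-\sum_{j\in\Pi'}\phi(p_j))$ times
\[
-\sum_{d\ge w}\sS^d_-(E')-\sum_{d<w}\sS^d_+(E').
\]
The induction in Lemma \ref{lem:rankone} turns these two sums into the terms of types II and III. The product over $i$, the summation over steps, and the pullback along $\epsilon$ are as in Theorem \ref{thm:1}.
\end{proof}

\begin{thebibliography}{HMPPS}
\small
\bibitem[AC]{AC} D. Abramovich and Q. Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).
\bibitem[ACMW]{ACMW} D. Abramovich, Q. Chen, S. Marcus and J. Wise, \emph{Boundedness of the space of stable logarithmic maps}, J. Eur. Math. Soc. 19 (2017).
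\bibitem[AMW]{AMW} D. Abramovich, S. Marcus and J. Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014).
\bibitem[AW]{AW} D. Abramovich and J. Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).
\bibitem[AP]{AP} A. Abreu and M. Pacini, \emph{The universal tropical Jacobian and the skeleton of the Esteves' universal Jacobian}, Proc. Lond. Math. Soc. 120 (2020); \emph{The resolution of the universal Abel map via tropical geometry and applications}, arXiv:1903.08569.
\bibitem[APa]{APa} A. Abreu and N. Pagani, \emph{Wall-crossing of universal Brill--Noether classes}, preprint, 2023.
\bibitem[A+]{A+} K. Amini, Y.-C. Chou, L. Herr, D. Holmes, I. Huq-Kuruvilla and Y.-P. Lee, \emph{On the $K$-theoretic logarithmic double ramification class}, arXiv:2607.13376.
\bibitem[BNR]{BNR} L. Battistella, N. Nabijou and D. Ranganathan, \emph{Logarithmic negative tangency and root stacks}, arXiv:2402.08014.
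\bibitem[Br]{Br} M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ec. Norm. Sup. 21 (1988).
\bibitem[Ch]{Ch} Q. Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs I}, Ann. of Math. 180 (2014).
\bibitem[CHL]{CHL} Y.-C. Chou, L. Herr and Y.-P. Lee, \emph{The log product formula in quantum $K$-theory}, Math. Proc. Cambridge Philos. Soc. 175 (2023).
\bibitem[CK]{CK} I. Ciocan-Fontanine and M. Kapranov, \emph{Virtual fundamental classes via dg-manifolds}, Geom. Topol. 13 (2009).
\bibitem[Du]{Du} B. Dudin, \emph{Compactified universal Jacobian and the double ramification cycle}, Int. Math. Res. Not. (2018).
\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Riemann--Roch for equivariant Chow groups}, Duke Math. J. 102 (2000).
\bibitem[FG]{FG} B. Fantechi and L. G\"ottsche, \emph{Riemann--Roch theorems and elliptic genus for virtually smooth schemes}, Geom. Topol. 14 (2010).
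\bibitem[Ga]{Ga} A. Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. 115 (2002).
\bibitem[Gr]{Gr} T. Graber, contribution to \emph{Logarithmic Enumerative Geometry and Mirror Symmetry}, Oberwolfach Report 27/2019.
\bibitem[GHZ]{GHZ} T. Graber, M. Hu and E. Zaslow, \emph{Mirror counts of spectral curves}, arXiv:2609.06821.
\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem[GV]{GV} T. Graber and R. Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. 130 (2005).
\bibitem[GS]{GS} M. Gross and B. Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).
\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
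\bibitem[HKP]{HKP} D. Holmes, J. L. Kass and N. Pagani, \emph{Extending the double ramification cycle using Jacobians}, Eur. J. Math. 4 (2018).
\bibitem[HMPPS]{HMPPS} D. Holmes, S. Molcho, R. Pandharipande, A. Pixton and J. Schmitt, \emph{Logarithmic double ramification cycles}, arXiv:2207.06778.
\bibitem[KS]{KS} Y.-H. Kiem and M. Savvas, \emph{Localizing virtual structure sheaves for almost perfect obstruction theories}, Forum Math. Sigma 8 (2020).
\bibitem[Kim]{Kim} B. Kim, \emph{Logarithmic stable maps}, Adv. Stud. Pure Math. 59 (2010).
\bibitem[Lee]{Lee} Y.-P. Lee, \emph{Quantum $K$-theory I: Foundations}, Duke Math. J. 121 (2004).
\bibitem[Li]{Li} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001).
\bibitem[MP]{MP} D. Maulik and R. Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006).
\bibitem[MaR]{MaR} D. Maulik and D. Ranganathan, \emph{Gromov--Witten theory, degenerations, and the tautological ring}, arXiv:2510.04779.
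\bibitem[Mo]{Mo} S. Molcho, \emph{Pullbacks of Brill--Noether classes under Abel--Jacobi sections}, arXiv:2212.14368.
\bibitem[MR]{MR} S. Molcho and E. Routis, \emph{Localization for logarithmic stable maps}, Trans. Amer. Math. Soc. Ser. B 6 (2019), 80--113; arXiv:1410.7884.
\bibitem[NR]{NR} N. Nabijou and D. Ranganathan, \emph{Gromov--Witten theory with maximal contacts}, Forum Math. Sigma 10 (2022).
\bibitem[Qu]{Qu} F. Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst. Fourier 68 (2018).
\bibitem[RS]{RS} C. Ravi and B. Sreedhar, \emph{Virtual equivariant Grothendieck--Riemann--Roch formula}, Doc. Math. 26 (2021).
\bibitem[STV]{STV} T. Sch\"urg, B. To\"en and G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).
\bibitem[Te]{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
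\end{thebibliography}

\end{document}
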